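\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\setlist[itemize]{itemsep=0pt}
\titleformat{\section}{\normalsize\bfseries\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\centering}{\thesubsection.}{0.5em}{\itshape}
\titleformat{name=\section,numberless}{\normalsize\centering\scshape}{}{0em}{}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Top Trading Cycles and Obvious Group Manipulations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Doi, Ikeda, and Nakamura characterize the Top Trading Cycles mechanism by individual rationality, the absence of obvious group manipulations, and either pair efficiency or ontoness.
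We give a short, self-contained proof of their theorem.
It treats trading cycles of all lengths alike and does not use the strategy-proofness of the mechanism, for individuals or for groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns incentives for coalitions in the housing market of \citet{shapley1974}.
In this market, the Top Trading Cycles mechanism (TTC) selects the unique core allocation \citep{roth1977} and is group strategy-proof \citep{bird1984}.
No other mechanism combines individual rationality and strategy-proofness with Pareto efficiency \citep{ma1994}, or even with pair efficiency \citep{ekici2024}.
Nor does any other mechanism combine individual rationality and group strategy-proofness with ontoness \citep{takamiya2001}.

\citet{troyan2020} proposed ruling out only those misreports that improve an agent's best or worst case.
\citet{doi2026} extended this idea to coalitions, and called the resulting property \textit{not obviously group manipulable (NOGM)}.
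Their main theorem states that, on the full preference domain, NOGM can serve as the incentive condition in the characterizations of both Ekici and Takamiya.

Their proof, the only one we know of, has three parts.
First, TTC is shown to be NOGM by combining Bird's theorem with a proof that group strategy-proofness implies NOGM.
Second, individual rationality and pair efficiency are shown to imply ontoness.
This is the longest part: it distinguishes cycles of length one, two, and at least three, and splits the last case into three subcases.
Third, ontoness and NOGM are shown to imply Pareto efficiency, and the uniqueness of the core completes the argument.

We simplify this proof in two ways.
The first is to dispense with Bird's theorem.
We show that an obvious group manipulation of TTC would yield a coalition that blocks a TTC allocation, so we never need to track how the algorithm responds to a misreport.
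The second is to derive pair efficiency from ontoness, which is the easy direction, and to go from pair efficiency straight to TTC.
If a mechanism departs from TTC, then the first trading cycle that it fails to execute has an obvious manipulation.
The second part of the original proof, with its case analysis, is then no longer needed.

We now credit the ideas that we borrow.
The report with which a cycle secures its trade (Lemma~\ref{lem:force}) is due to \citet{ekicisethuraman2024}, who use it for a single deviating agent in their short proof of Ekici's theorem; see also the account in \citet{goel2025}.
Lemma~\ref{lem:first} is the classical argument behind the core theorem of \citet{shapley1974} and \citet{roth1977}, arranged so that one statement gives both stability and uniqueness.
From \citet{doi2026} we take the use of the grand coalition to obtain efficiency from ontoness, and the idea that a blocking coalition can improve its worst case.
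Finally, our verification that TTC is NOGM is a coalitional counterpart of the proofs, in \citet{demoor2026} and \citet{doi2026}, that individually rational and efficient mechanisms have no obvious manipulation by a single agent.
Our contribution is the shorter route, and everything used along it is proved below.

Section~\ref{sec:model} sets up the model.
Section~\ref{sec:manip} defines NOGM and states the theorem, and Section~\ref{sec:con} offers closing remarks.
The Appendix contains the proofs.

\section{Model}
\label{sec:model}

There are $n$ agents, $N=\{1,\ldots,n\}$, and $n$ objects, $O=\{o_1,\ldots,o_n\}$; agent $i$ owns $o_i$.
An \textit{allocation} is a bijection $a:N\to O$, written $i\mapsto a_i$, and $\mathcal{A}$ is the set of all allocations.
For $S\subseteq N$, put $O_S=\{o_i\mid i\in S\}$ and $a(S)=\{a_i\mid i\in S\}$.

Let $\mathcal{P}$ be the set of all strict rankings of $O$.
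Agent $i$'s preference is $\succ_i\in\mathcal{P}$, with weak version $\succeq_i$.
We split a profile $\succ\in\mathcal{P}^N$ as $(\succ_S,\succ_{-S})$, and call the agents in $N\setminus S$ \textit{outsiders}.
Given $\succ_S$, an allocation $a$ \textit{dominates $a'$ for $S$} if $a_i\succeq_i a'_i$ for every $i\in S$ and at least one of these comparisons is strict.
A coalition $S$ \textit{blocks} $a'$ at $\succ$ if some allocation $a$ with $a(S)=O_S$ dominates $a'$ for $S$.

A \textit{mechanism} is a map $\varphi:\mathcal{P}^N\to\mathcal{A}$.
It is \textbf{individually rational} if $\varphi_i(\succ)\succeq_i o_i$ for every $\succ$ and $i$.
It is \textbf{pair efficient} if there are no $\succ$, $i$, and $j$ with $\varphi_j(\succ)\succ_i\varphi_i(\succ)$ and $\varphi_i(\succ)\succ_j\varphi_j(\succ)$.
It is \textbf{onto} if its range is all of $\mathcal{A}$.

The mechanism \textit{TTC} is computed as follows.

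\begin{quote}
\textbf{TTC algorithm.}
While agents remain, let each of them point to the owner of her favorite remaining object.
Every agent who lies on a cycle receives that object and leaves with it.
\end{quote}

Let $t$ be the TTC allocation at $\succ$.
List the cycles, viewed as sets of agents, as $C_1,\ldots,C_r$ in order of departure, breaking ties arbitrarily.
They partition $N$, and for each $k$,
\begin{equation}
\label{eq:ttc}
t(C_k)=O_{C_k},
\qquad
t_i\succeq_i o
\quad\text{for all } i\in C_k \text{ and all } o\in O\setminus O_{C_1\cup\cdots\cup C_{k-1}}.
\end{equation}

\section{Obvious Manipulability}
\label{sec:manip}

\subsection{Obvious Manipulations by Groups}

Fix a mechanism $\varphi$, a coalition $S$, its true preferences $\succ_S$, and a report $\succ'_S$.
The allocations that can arise under truth-telling and under the report form the sets
\[
X=\{\varphi(\succ_S,\succ_{-S})\mid \succ_{-S}\in\mathcal{P}^{N\setminus S}\},
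\qquad
X'=\{\varphi(\succ'_S,\succ_{-S})\mid \succ_{-S}\in\mathcal{P}^{N\setminus S}\}.
\]
Both are singletons when $S=N$.
In this subsection, domination is for $S$ and refers to the true preferences $\succ_S$.
An element of either set is \textbf{best} if no element of the same set dominates it, and \textbf{worst} if it dominates no element of the same set.

\begin{definition}[\citealp{doi2026}]
\label{def:nogm}
The report $\succ'_S$ is an \textbf{obvious group manipulation} at $\succ_S$ if
\begin{itemize}
\item[(a)] some best element of $X'$ dominates every best element of $X$, or
\item[(b)] some worst element of $X$ is dominated by every worst element of $X'$.
\end{itemize}
A mechanism is \textbf{NOGM} if no coalition has an obvious group manipulation at any preferences of its members.
\end{definition}

The words ``best'' and ``worst'' can be deleted from this definition.

\begin{lemma}
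\label{lem:def}
The report $\succ'_S$ is an obvious group manipulation at $\succ_S$ if and only if
\begin{itemize}
\item[\textup{(B)}] some element of $X'$ dominates every element of $X$, or
\item[\textup{(W)}] some element of $X$ is dominated by every element of $X'$.
\end{itemize}
\end{lemma}

\subsection{The Characterization}

We can now state Theorem~1 of \citet{doi2026}.

\begin{theorem}
\label{thm:main}
For a mechanism $\varphi:\mathcal{P}^N\to\mathcal{A}$, the following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is individually rational, pair efficient, and NOGM.
\item[(ii)] $\varphi$ is individually rational, onto, and NOGM.
\item[(iii)] $\varphi$ is TTC.
\end{itemize}
\end{theorem}

We prove (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) $\Rightarrow$ (iii).
In the first implication, (B) would let the grand coalition block a TTC allocation, and (W) would let $S$ itself do so.
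The second implication uses only the grand coalition.
In the third, the manipulating coalition is a single trading cycle.

The natural report for that cycle has each member rank her TTC object first and her endowment second.
Under pair efficiency this is not enough: if the cycle has three or more members and all of them keep their endowments, then no two of them wish to swap.
The remedy of \citet{ekicisethuraman2024} is to have one member list all the objects of the cycle in order.

\section{Conclusion}
\label{sec:con}

The characterization of TTC by NOGM rests on two elementary facts.
Any other allocation is dominated by the TTC allocation for one of the trading cycles, and under individual rationality and pair efficiency a cycle can secure its trade whatever the outsiders report.
That TTC is itself NOGM needs nothing beyond its selecting core allocations.

Our proof uses reports that are unavailable on the single-dipped domain, so it does not cover the companion result for that domain \citep[Theorem~2]{doi2026}.

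\section*{APPENDIX: Proofs}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Lemma~\ref{lem:def}}

Say that $a$ is \textit{above} $a'$, and $a'$ is \textit{below} $a$, if $a_i\succeq_i a'_i$ for all $i\in S$.
This is a preorder whose strict part is domination.
By finiteness, each element of $X$ or $X'$ is below a best element and above a worst element of the same set.
Hence an allocation dominates every best element of $X$ if and only if it dominates every element of $X$.
Moreover, if an element of $X'$ does so, then so does a best element of $X'$ above it.
Thus (a) is equivalent to (B).
Reversing the preorder and exchanging $X$ with $X'$ shows that (b) is equivalent to (W).
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with a property of TTC that is used in both directions.

\begin{lemma}
\label{lem:first}
Let $t$ be the TTC allocation at $\succ$.
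If an allocation $a$ satisfies $a(S)=O_S$ and differs from $t$ on $S$, then $t$ dominates $a$ for $C_k\cap S$ for some $k$.
In particular, no coalition blocks $t$ at $\succ$.
\end{lemma}

\begin{proof}
Take the least $k$ such that $a$ and $t$ differ on $C_k\cap S$, and let $E=C_1\cup\cdots\cup C_{k-1}$.
Each $i\in E\cap S$ has $a_i=t_i\in O_S\cap O_E$.
Since $|E\cap S|=|O_S\cap O_E|$, these agents use up $O_S\cap O_E$ under $a$.
Hence each $i\in C_k\cap S$ has $a_i\in O_S\setminus O_E$, and \eqref{eq:ttc} gives $t_i\succeq_i a_i$.
The comparison is strict wherever $a$ and $t$ differ, which proves the first claim.
It follows that some member of $S$ strictly prefers $t$ to $a$, so $a$ does not dominate $t$ for $S$.
\end{proof}

\noindent\textbf{(iii) implies (ii).}
TTC is individually rational by \eqref{eq:ttc}.
It is onto because it selects $a$ when every agent $i$ ranks $a_i$ first.
To see that it is NOGM, fix $S$, $\succ_S$, and $\succ'_S$; by Lemma~\ref{lem:def}, we must exclude (B) and (W).

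Suppose that $b\in X'$ dominates every element of $X$ for $S$.
Let each outsider $j$ rank $b_j$ first, and let $t\in X$ be the TTC allocation when $S$ is truthful.
Then $b$ dominates $t$ for $S$ and gives every outsider her first choice.
So $N$ blocks $t$ at this profile, contrary to Lemma~\ref{lem:first}.

Suppose that $t\in X$, the TTC allocation at some profile $(\succ_S,\succ_{-S})$, is dominated for $S$ by every element of $X'$.
Let $a\in X'$ be the TTC allocation when $S$ reports $\succ'_S$ and every outsider ranks her own endowment first.
By individual rationality the outsiders keep their endowments, so $a(S)=O_S$.
Thus $S$ blocks $t$ at $(\succ_S,\succ_{-S})$, again contrary to Lemma~\ref{lem:first}.

\medskip
\noindent\textbf{(ii) implies (i).}
Suppose that two agents gain by swapping their objects in $\varphi(\succ)$.
The allocation after the swap dominates $\varphi(\succ)$ for $N$, and by ontoness it equals $\varphi(\succ')$ for some $\succ'$.
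Then (W) holds for the coalition $N$ and the report $\succ'$, contradicting NOGM.

\medskip
\noindent\textbf{(i) implies (iii).}
We first show that a cycle can secure its trade.

\begin{lemma}
\label{lem:force}
Let $\varphi$ be individually rational and pair efficient, and let $C$ be a cycle of a TTC allocation $t$.
There is a report $\succ'_C$ under which $\varphi$ gives $t_i$ to every $i\in C$, whatever the outsiders report.
\end{lemma}

\begin{proof}
Relabel the agents so that $C=\{1,\ldots,m\}$, $t_i=o_{i+1}$ for $i<m$, and $t_m=o_1$.
Let the reported rankings begin as follows:
\[
\succ'_i:\ o_{i+1},\,o_i,\,\ldots\quad(i<m),
\qquad\qquad
\succ'_m:\ o_1,\,o_2,\,\ldots,\,o_m,\,\ldots
\]
Fix any reports of the outsiders.
By individual rationality, each $i<m$ receives $o_{i+1}$ or $o_i$, and agent $m$ receives $o_j$ for some $j\le m$.
If $j>1$, then agent $j-1$ must receive $o_{j-1}$.
Agents $j-1$ and $m$ would then both gain, at the reported profile, by swapping, which pair efficiency forbids.
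So agent $m$ receives $o_1$.
For $i=1,\ldots,m-1$ in turn, $o_i$ is now taken, so agent $i$ receives $o_{i+1}$.
\end{proof}

Now let $\varphi$ satisfy (i), and suppose that $\varphi(\succ)$ differs from the TTC allocation $t$ at some $\succ$.
By Lemma~\ref{lem:first} with $S=N$, there is a cycle $C$ for which $t$ dominates $\varphi(\succ)$.
Let $C$ make the report given by Lemma~\ref{lem:force}.
Every element of $X'$ then agrees with $t$ on $C$, and hence dominates $\varphi(\succ)\in X$ for $C$.
This is (W), contradicting NOGM.
Hence $\varphi$ is TTC.
\qed

\end{document}
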